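\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\On}{\mathcal O_n}
\newcommand{\depth}{\operatorname{depth}}

\keywords{isolated hypersurface singularity, Bruce-Roberts number, logarithmic characteristic variety}
\subjclass[2020]{Primary 32S25; Secondary 58K40, 13C14}

\begin{document}

\title[A short proof of the formula for the Bruce-Roberts number]{A short proof of the formula for the Bruce-Roberts number on an isolated hypersurface singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a hypersurface $(X,0)\subset(\C^n,0)$ with reduced equation $\phi$ and a function germ $f$ with finite Bruce-Roberts number. We observe that $Jf/df(\Theta_X)$ and $(\langle\phi\rangle+J\phi)/(\langle\phi\rangle+J(f,\phi))$ are one and the same quotient of the module of vector fields. When $(X,0)$ has isolated singularity, a count of dimensions then gives the known formula $\mu_{BR}(f,X)=\mu(f)+\mu(\phi,f)+\mu(X,0)-\tau(X,0)$. The same observation, made on the cotangent bundle, gives a direct proof that the logarithmic characteristic variety $LC(X,0)$ is Cohen-Macaulay.
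\end{abstract}

\maketitle

\section{Introduction}

Differentiating a holomorphic germ $f\colon(\C^n,0)\to(\C,0)$ along all vector fields produces its Jacobian ideal $Jf$. The colength of this ideal is the Milnor number $\mu(f)$ which, when finite, is the rank of the middle reduced homology of the Milnor fibre \cite{Milnor}. If we allow only the module $\Theta_X$ of vector fields tangent to a variety $(X,0)$, we get a smaller ideal $df(\Theta_X)$. Its colength $\mu_{BR}(f,X)$ was studied by Bruce and Roberts \cite{BR}. It is finite exactly when $f$ is finitely determined under the group $\mathcal R_X$ of diffeomorphisms preserving $X$.

Generators of $\Theta_X$ are usually hard to find, so one wants to express $\mu_{BR}(f,X)$ through classical invariants. For an isolated hypersurface singularity $X=\phi^{-1}(0)$ the answer is
\begin{equation}\label{main}
\mu_{BR}(f,X)=\mu(f)+\mu(\phi,f)+\mu(X,0)-\tau(X,0).
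\end{equation}
Here $\tau$ is the Tjurina number, and $\mu(\phi,f)$ is Hamm's Milnor number \cite{Hamm} of the isolated complete intersection singularity (ICIS) $\phi=f=0$. The weighted homogeneous case is in \cite{NOT}. The general case is due, independently, to Nu\~no-Ballesteros, Or\'efice-Okamoto, Lima-Pereira and Tomazella \cite{NOLT} and to Kourliouros \cite{Kour}.

The proof in \cite{NOLT} goes through the submodule $\Theta_X^T\subset\Theta_X$ of trivial vector fields. It finds the colength of $df(\Theta_X^T)$ by a determinantal lemma of \cite{BR}, uses the reducedness of a polar curve to show that $df(\Theta_X)/df(\Theta_X^T)$ is independent of $f$, and then computes this quotient for a linear function. The proof in \cite{Kour} passes to differential forms and uses Greuel's theorems on the torsion of the K\"ahler differentials of $X$, namely its vanishing in degrees below $\dim X$ and its length in degree $\dim X$. The extension to an ICIS in \cite{LNOT} uses the Buchsbaum-Rim theorem on parameter matrices. In addition, each of these proofs uses the L\^e-Greuel formula to turn the topological number $\mu(\phi,f)$ into a colength.

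In this paper we keep that last step and replace all the others by the first isomorphism theorem. We evaluate the module
\[
\frac{\Theta_n}{\Theta_X+\ker df},
\]
where $\Theta_n$ is the module of all vector fields, once with $df$ and once with $d\phi$. The first evaluation shows that its dimension is $\mu_{BR}(f,X)-\mu(f)$. The second shows that it is the L\^e-Greuel colength minus $\tau(X,0)$. The only fact needed for this is that the relations of a regular sequence are the trivial ones. The module $\Theta_X$ and the number $\tau(X,0)$ enter through their definitions alone.

The closest earlier work is that of Bivi\`a-Ausina, Kourliouros and Ruas. The module above and its evaluation by $df$ are in \cite[Proposition 2.1]{BKR1} and, in terms of forms, in \cite[Lemma 3.2]{Kour}. The ideal $d\phi(\ker df)$ is identified in \cite[Remark 2.4]{BKR1}. Exchanging the roles of two maps appears in \cite[Corollary 2.7 and Proposition 2.9]{BKR2}, and our equality \eqref{count} can also be obtained by specializing that corollary. What we add is the remark that this exchange already proves \eqref{main}, which to our knowledge has not been pointed out. In \cite{BKR1,BKR2} the formula is quoted from \cite{Kour,NOLT}, and \cite{BKR2} reaches its extension to an ICIS through a study of so-called $I$-consistent maps. In \cite[Section 4]{BFL2} the dimension of the module above is deduced from the formula, in the setting of 1-forms.

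The second theorem of \cite{NOLT} says that the logarithmic characteristic variety $LC(X,0)$ of an isolated hypersurface singularity is Cohen-Macaulay. It is derived there from \eqref{main}, using a Morsification, the Cohen-Macaulayness of determinantal rings and a numerical criterion of \cite{BR}. We obtain it by making the same two evaluations on the cotangent bundle. Of the ingredients just listed, only the one on determinantal rings remains.

\section{The Bruce-Roberts number}

Throughout, $n\ge2$. We write $\On$ for the local ring of holomorphic functions on $(\C^n,0)$ and $\Theta_n=\On^n$ for the module of vector fields. Let $(X,0)$ be a hypersurface whose ideal is $\langle\phi\rangle$. The vector fields tangent to $X$ form the module
\[
\Theta_X=\{\xi\in\Theta_n:\ d\phi(\xi)\in\langle\phi\rangle\}.
\]
For $f\in\On$ we put $f_i=\partial f/\partial x_i$, and likewise $\phi_i=\partial\phi/\partial x_i$. We set
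\[
Jf=df(\Theta_n)=\langle f_1,\dots,f_n\rangle,\qquad
J(f,\phi)=\langle f_i\phi_j-f_j\phi_i:\ i<j\rangle .
\]
These ideals depend only on $df$, so we normalize $f(0)=0$.

\begin{defi}
The \emph{Bruce-Roberts number} of $f$ on $X$, the \emph{Milnor number} of $f$ and the \emph{Tjurina number} of $(X,0)$ are
\begin{gather*}
\mu_{BR}(f,X)=\dim_\C\frac{\On}{df(\Theta_X)},\qquad
\mu(f)=\dim_\C\frac{\On}{Jf},\\
\tau(X,0)=\dim_\C\frac{\On}{\langle\phi\rangle+J\phi}.
\end{gather*}
\end{defi}

We call $(X,0)$ an isolated hypersurface singularity if $X\smallsetminus\{0\}$ is smooth near $0$. In that case $\tau(X,0)$ and $\mu(X,0)=\mu(\phi)$ are finite.

We need two standard facts about modules over a commutative ring $R$.

\begin{lem}\label{exchange}
If $a\colon F\to A$ and $b\colon F\to B$ are homomorphisms of $R$-modules, then
\[
\frac{a(F)}{a(\ker b)}\cong\frac{b(F)}{b(\ker a)}.
\]
\end{lem}

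\begin{proof}
The module $F$ maps onto each side, with kernel $\ker a+\ker b$ in both cases.
\end{proof}

\begin{lem}\label{koszul}
Suppose that $g_1,\dots,g_n\in R$ is a regular sequence, or that some $g_i$ is a unit. Then the kernel of the map $R^n\to R$, $e_i\mapsto g_i$, is generated by the elements $g_ie_j-g_je_i$.
\end{lem}

\begin{proof}
For a regular sequence this is the vanishing of the first Koszul homology \cite[Corollary 1.6.14]{BH}. If $g_i$ is a unit and $\sum_j c_jg_j=0$, then $\sum_j c_je_j=g_i^{-1}\sum_j c_j(g_ie_j-g_je_i)$.
\end{proof}

The next theorem makes no assumption on the singular locus of $X$.

\begin{thm}\label{iso}
Let $(X,0)$ be a hypersurface with reduced equation $\phi$, and let $f\in\On$ have $\mu(f)<\infty$. Then
\[
\frac{Jf}{df(\Theta_X)}\cong\frac{\langle\phi\rangle+J\phi}{\langle\phi\rangle+J(f,\phi)}.
\]
\end{thm}

\begin{proof}
Apply Lemma \ref{exchange} to
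\[
a=df\colon\Theta_n\to\On,\qquad
b=(d\phi \bmod \phi)\colon\Theta_n\to\On/\langle\phi\rangle .
\]
Their images are $Jf$ and $(\langle\phi\rangle+J\phi)/\langle\phi\rangle$, and $\ker b=\Theta_X$ by definition. As $\mu(f)<\infty$, either some $f_i$ is a unit or $f_1,\dots,f_n$ is a system of parameters of $\On$, hence a regular sequence. By Lemma \ref{koszul}, $\ker a$ is generated by the fields $f_i\,\partial/\partial x_j-f_j\,\partial/\partial x_i$. The map $b$ sends these to the classes of $f_i\phi_j-f_j\phi_i$, so $b(\ker a)=(\langle\phi\rangle+J(f,\phi))/\langle\phi\rangle$.
\end{proof}

\section{Main result and some applications}

Let $(X,0)$ be an isolated hypersurface singularity, and suppose that the ideal $\langle\phi\rangle+J(f,\phi)$ has finite colength. Then $d\phi$ and $df$ are independent at all points of $X\smallsetminus\{0\}$ near $0$, so $(\phi,f)$ defines an ICIS. In this situation the L\^e-Greuel formula \cite{Greuel,Le} states that
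\begin{equation}\label{LG}
\dim_\C\frac{\On}{\langle\phi\rangle+J(f,\phi)}=\mu(X,0)+\mu(\phi,f).
\end{equation}

The main result, which is \cite[Corollary 4.1]{NOLT} and \cite[Theorem 2.1]{Kour}, now follows by taking dimensions in Theorem \ref{iso}.

\begin{cor}\label{principal}
Let $(X,0)\subset(\C^n,0)$ be an isolated hypersurface singularity with reduced equation $\phi$. If $\mu_{BR}(f,X)<\infty$, then $(\phi,f)$ defines an ICIS and
\[
\mu_{BR}(f,X)=\mu(f)+\mu(\phi,f)+\mu(X,0)-\tau(X,0).
\]
\end{cor}

\begin{proof}
The inclusion $df(\Theta_X)\subset Jf$ gives $\mu(f)<\infty$, so Theorem \ref{iso} applies. Its left hand side has dimension $\mu_{BR}(f,X)-\mu(f)$, and the numerator of its right hand side has colength $\tau(X,0)$ in $\On$. Therefore
\begin{equation}\label{count}
\dim_\C\frac{\On}{\langle\phi\rangle+J(f,\phi)}=\mu_{BR}(f,X)-\mu(f)+\tau(X,0).
\end{equation}
In particular this colength is finite, so $(\phi,f)$ defines an ICIS and \eqref{LG} holds. Comparing \eqref{LG} with \eqref{count} gives the formula.
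\end{proof}

The argument applies in two more general settings. First, Theorem \ref{iso} gives at once a version of \eqref{main} for non-isolated singularities.

\begin{cor}
Let $(X,0)$ be any hypersurface, with reduced equation $\phi$. If $\mu_{BR}(f,X)<\infty$, then
\[
\mu_{BR}(f,X)=\mu(f)+\dim_\C\frac{\langle\phi\rangle+J\phi}{\langle\phi\rangle+J(f,\phi)}.
\]
\end{cor}

Second, we recover the formula of Barbosa, Fern\'andez-P\'erez and Le\'on for 1-forms \cite[Theorem 1]{BFL1}, with the GSV-index written as a colength. For a holomorphic 1-form $\omega=\sum_i A_i\,dx_i$, put
\[
\mu(\omega)=\dim_\C\frac{\On}{\langle A_1,\dots,A_n\rangle},\qquad
J(\omega,\phi)=\langle A_i\phi_j-A_j\phi_i:\ i<j\rangle .
\]

\begin{cor}
Let $(X,0)$ be an isolated hypersurface singularity with reduced equation $\phi$. If $\omega(\Theta_X)$ has finite colength, then
\[
\dim_\C\frac{\On}{\omega(\Theta_X)}=\mu(\omega)+\dim_\C\frac{\On}{\langle\phi\rangle+J(\omega,\phi)}-\tau(X,0).
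\]
\end{cor}

\begin{proof}
The proofs of Theorem \ref{iso} and of \eqref{count} never use that $f_1,\dots,f_n$ are the derivatives of a function, so we may replace them by $A_1,\dots,A_n$.
\end{proof}

\section{The logarithmic characteristic variety}

Let $(x,p)=(x_1,\dots,x_n,p_1,\dots,p_n)$ be the coordinates of $T^*\C^n$. The following definition goes back to Saito \cite{Saito}; see also \cite{BR}.

\begin{defi}
The \emph{logarithmic characteristic variety} $LC(X,0)$ is the germ along $T_0^*\C^n$ of the complex subspace of $T^*\C^n$, not necessarily reduced, defined by the functions $\sum_i\xi_i(x)p_i$. Here $\sum_i\xi_i\,\partial/\partial x_i$ runs through a finite set of generators of $\Theta_X$.
\end{defi}

We use two classical results on Noetherian local rings, with the convention $\depth 0=\infty$. The first is the depth lemma \cite[Proposition 1.2.9]{BH}: for an exact sequence $0\to M'\to M\to M''\to0$ of finitely generated modules,
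\begin{align*}
\depth M'&\ge\min\{\depth M,\ \depth M''+1\},\\
\depth M&\ge\min\{\depth M',\ \depth M''\}.
\end{align*}
The second is due to Eagon and Northcott \cite{EN}. Let $S$ be a Cohen-Macaulay local ring and $K$ a proper ideal generated by the $2\times2$ minors of a $2\times n$ matrix. If $\dim S/K\le\dim S-(n-1)$, then equality holds and $S/K$ is Cohen-Macaulay.

The next statement is \cite[Theorem 5.4]{NOLT}. The ideal $D$ in its proof defines the space $LC(X)^T$ of Bruce and Roberts, who showed that this space is Cohen-Macaulay \cite[Proposition 7.10]{BR}. We include the short argument for this, and use Lemma \ref{exchange} to transfer the property to $LC(X,0)$.

\begin{thm}\label{LC}
If $(X,0)\subset(\C^n,0)$ is an isolated hypersurface singularity, then $LC(X,0)$ is Cohen-Macaulay of dimension $n$.
\end{thm}

\begin{proof}
Fix a point $(0,q)\in LC(X,0)$. Let $R=\C\{x,p-q\}$ be the local ring of $T^*\C^n$ at this point and $I\subset R$ the ideal of $LC(X,0)$. Consider also the following ideals of $R$:
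\begin{gather*}
P=\langle p_1,\dots,p_n\rangle,\qquad
T=\langle\phi,\phi_1,\dots,\phi_n\rangle,\\
D=\langle\phi\rangle+\langle p_i\phi_j-p_j\phi_i:\ i<j\rangle .
\end{gather*}
Define $a\colon R^n\to R$ by $e_i\mapsto p_i$, and $b\colon R^n\to R/\langle\phi\rangle$ by $e_i\mapsto\phi_i$. Since $R$ is flat over $\On$, the module $\ker b$ is generated by $\Theta_X$, so $a(\ker b)=I$. The $p_i$ form a regular sequence if $q=0$, and one of them is a unit otherwise, so $b(\ker a)=D/\langle\phi\rangle$ by Lemma \ref{koszul}. Lemma \ref{exchange} now gives $P/I\cong T/D$. Thus we have exact sequences
\begin{gather}
0\longrightarrow T/D\longrightarrow R/D\longrightarrow R/T\longrightarrow0,\label{s1}\\
0\longrightarrow T/D\longrightarrow R/I\longrightarrow R/P\longrightarrow0.\label{s2}
\end{gather}

Each of $R/P$, $R/T$ and $R/D$ is either zero or Cohen-Macaulay of dimension $n$. Indeed, $R/P$ is $\On$ or zero, and $R/T$ is free of finite rank $\tau(X,0)$ over $\C\{p-q\}$. The zero set of $D$ lies in the union of $T^*_0\C^n$ and the conormal bundle of $X\smallsetminus\{0\}$, so $\dim R/D\le n$. Hence the theorem of Eagon and Northcott applies to $R/D$, with $S=R/\langle\phi\rangle$ of dimension $2n-1$.

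By \eqref{s1} and the depth lemma, $T/D$ has depth at least $n$ and dimension at most $n$. By \eqref{s2}, the same is true of $R/I$. As $R/I\ne0$, its depth cannot exceed its dimension, so both are equal to $n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFL1} P. Barbosa, A. Fern\'andez-P\'erez, V. Le\'on, \emph{The Bruce-Roberts number of holomorphic 1-forms along complex analytic varieties}, arXiv:2409.01237.

\bibitem{BFL2} P. Barbosa, A. Fern\'andez-P\'erez, V. Le\'on, \emph{The Bruce-Roberts Tjurina number of holomorphic 1-forms along complex analytic varieties}, arXiv:2409.19814.

\bibitem{BKR1} C. Bivi\`a-Ausina, K. Kourliouros, M. A. S. Ruas, \emph{Bruce-Roberts numbers and quasihomogeneous functions on analytic varieties}, arXiv:2212.01919.

\bibitem{BKR2} C. Bivi\`a-Ausina, K. Kourliouros, M. A. S. Ruas, \emph{Modules of derivations, logarithmic ideals and singularities of maps on analytic varieties}, arXiv:2407.02947.

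\bibitem{BR} J. W. Bruce, R. M. Roberts, \emph{Critical points of functions on analytic varieties}, Topology \textbf{27} (1988), 57--90.

\bibitem{BH} W. Bruns, J. Herzog, \emph{Cohen-Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{EN} J. A. Eagon, D. G. Northcott, \emph{Ideals defined by matrices and a certain complex associated with them}, Proc. Roy. Soc. London Ser. A \textbf{269} (1962), 188--204.

\bibitem{Greuel} G.-M. Greuel, \emph{Der Gauss-Manin-Zusammenhang isolierter Singularit\"aten von vollst\"andigen Durchschnitten}, Math. Ann. \textbf{214} (1975), 235--266.

\bibitem{Hamm} H. Hamm, \emph{Lokale topologische Eigenschaften komplexer R\"aume}, Math. Ann. \textbf{191} (1971), 235--252.

\bibitem{Kour} K. Kourliouros, \emph{The Milnor-Palamodov theorem for functions on isolated hypersurface singularities}, arXiv:1811.07422.

\bibitem{Le} L\^e D\~ung Tr\'ang, \emph{Calculation of Milnor number of isolated singularity of complete intersection}, Funct. Anal. Appl. \textbf{8} (1974), 127--131.

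\bibitem{LNOT} B. K. Lima-Pereira, J. J. Nu\~no-Ballesteros, B. Or\'efice-Okamoto, J. N. Tomazella, \emph{The Bruce-Roberts numbers of a function on an ICIS}, arXiv:2203.11186.

\bibitem{Milnor} J. Milnor, \emph{Singular points of complex hypersurfaces}, Ann. of Math. Studies 61, Princeton University Press, 1968.

\bibitem{NOT} J. J. Nu\~no-Ballesteros, B. Or\'efice, J. N. Tomazella, \emph{The Bruce-Roberts number of a function on a weighted homogeneous hypersurface}, Q. J. Math. \textbf{64} (2013), 269--280.

\bibitem{NOLT} J. J. Nu\~no-Ballesteros, B. Or\'efice-Okamoto, B. K. Lima-Pereira, J. N. Tomazella, \emph{The Bruce-Roberts number of a function on a hypersurface with isolated singularity}, arXiv:1907.02378.

\bibitem{Saito} K. Saito, \emph{Theory of logarithmic differential forms and logarithmic vector fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{27} (1980), 265--291.

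\end{thebibliography}

\end{document}
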